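\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\les}{\lesssim}
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\jn}{\langle\nu\rangle}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title{Sharp generalized Strichartz estimates and the radial endpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all the exponents for which the Strichartz estimate with angular regularity holds for $e^{it\D^a}$ on $\R^n$, for every $a>0$ and $n\ge2$. For $a\ne1$ we also find the exact range of the spherically averaged estimates, and prove sharp weighted versions of them. In particular, we prove the radial endpoint estimate in $L^2_tL_x^{(4n-2)/(2n-3)}$, which had been left open even for the Schr\"odinger equation.
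\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to give the generalized Strichartz estimates of Jiang, Wang and Yu \cite{JWY} their optimal form, with respect to both the Lebesgue exponents and the angular regularity. The main obstacle is an endpoint estimate which was unknown already for radial functions.

Throughout, $n\ge2$, $a>0$, $\D=\sqrt{-\Delta}$ and $2\le q,r\le\infty$. The values $a=1$ and $a=2$ correspond to the wave and Schr\"odinger equations. We write
\[
\si=\frac12-\frac1r,\qquad s=n\si-\frac aq,\qquad
\mu=\begin{cases}n/2,&a\neq1,\\ (n-1)/2,&a=1.\end{cases}
\]
Thus $s$ is the regularity dictated by scaling, and $\mu$ is the rate of dispersive decay. The classical estimate
\begin{equation}\label{classical}
\|e^{it\D^a}f\|_{L^q_tL^r_x}\les\|f\|_{\dot H^s}
\end{equation}
holds if $r<\infty$ and $1/q\le\mu\si$ (Keel and Tao \cite{KT}). It also holds if $r=\infty$ and $0<1/q<\min(1/2,\mu/2)$ (see \cite[Section 2]{GLNY}).

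Let $\Delta_\om$ be the Laplacian on $\Sp^{n-1}$ and $\Lambda_\om=(1-\Delta_\om)^{1/2}$. For $b\in\R$, put $\|f\|_{\dot H^{s,b}_\om}=\|\Lambda_\om^b\D^sf\|_{L^2}$. The norm of $L^r_{|x|}$ is taken with the measure $|x|^{n-1}d|x|$. All estimates are stated for data with $\hat f\in C_0^\infty(\R^n\setminus\{0\})$. We study two ways of going beyond the range of \eqref{classical}:
\begin{align}
\|e^{it\D^a}f\|_{L^q_tL^r_x}&\les\|f\|_{\dot H^{s,b}_\om},\label{G}\\
\|e^{it\D^a}f\|_{L^q_tL^r_{|x|}L^2_\om}&\les\|f\|_{\dot H^{s}}.\label{S}
\end{align}
The relevant thresholds are
\[
b_*=\max\Big(0,\frac2q-2\mu\si\Big),\qquad
\al_*=\frac1q-\Big(n-\frac12\Big)\si,\qquad r_*=\frac{4n-2}{2n-3}.
\]
For $a\ne1$ we call $\al_*=0$ the critical line. It joins $(q,r)=(\infty,2)$ to $(2,r_*)$.

We first review the earlier work. Theorem 1.1 of \cite{JWY} gives \eqref{G} with $b=1/q$ when $1/q<(n-1)\si$ and $r<\infty$. For the wave equation, Sterbenz \cite{St} ($n\ge3$) and Fang and Wang \cite{FW} ($n\ge2$) had obtained every $b>b_*$ in this range. Cho, Guo and Lee \cite{CGL} later reached $b=b_*$ when $q\ge r$.

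For $a\neq1$ the range is larger. Following Shao \cite{Shao}, Guo and Wang \cite{GW}, Ke \cite{Ke} and Cho and Lee \cite{CL} proved the radial estimates for $\al_*\le0$, with the exception of the pair $(2,r_*)$. This pair is stated as an open problem in \cite{CL,Guo,GLNY}, and it is still excluded in the recent account \cite{JXZ}. Cho and Lee also proved \eqref{G} in the same range, with a larger $b$ than $b_*$. Guo, Lee, Nakanishi and Wang \cite{GLNW} proved the frequency localized form of \eqref{S} for $1/q<(n-1)\si$, and in a larger range when $a>1$. For $a>1$, Guo \cite{Guo} extended it to $\al_*\le0$, except for $(2,r_*)$ and, when $n=2$, the critical line. From this Schippa \cite{Sch} deduced the best known form of \eqref{G} for $a>1$. The table summarizes the situation for $r<\infty$ and $b_*>0$.

\begin{center}
\medskip
Table 1. Previous results on \eqref{G}.
\smallskip

\begin{tabular}{|llll|}
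\hline
Order & Range & Regularity & Reference\\
\hline
$a>0$ & $1/q<(n-1)\si$ & $b=1/q$ & \cite{JWY}\\
$a=1$ & $1/q<(n-1)\si$ & $b>b_*$ & \cite{St,FW}\\
$a=1$ & $1/q<(n-1)\si$, $q\ge r$ & $b=b_*$ & \cite{CGL}\\
$a\ne1$ & $\al_*\le0$, $(q,r)\ne(2,r_*)$ & $b>\frac{2n-1}{2n-2}b_*$ & \cite{CL}\\
$a>1$ & $\al_*<0$ & $b>b_*$ & \cite{Sch}\\
$a>1$ & $\al_*\le0$, $q>2$, $n\ge3$ & $b=b_*$ & \cite{Sch}\\
\hline
\end{tabular}
\medskip
\end{center}

Our first result closes all the remaining cases.

\begin{thm}[Generalized Strichartz estimates]\label{thm1}
Let $n\ge2$, $a>0$, $2\le q,r\le\infty$ and $b\in\R$. Then \eqref{G} holds if and only if both of the following conditions are satisfied.
\begin{enumerate}
\item[(i)] $(q,r)\ne(\infty,\infty)$, and
\[
\begin{cases}
\frac1q\le\big(n-\frac12\big)\si&\text{if }a\ne1,\\[2pt]
\frac1q<(n-1)\si\ \text{ or }\ (q,r)=(\infty,2)&\text{if }a=1.
\end{cases}
\]
\item[(ii)] $b\ge b_*$, with strict inequality when $r=\infty$ and $1/q\ge\min(1/2,\mu/2)$.
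\end{enumerate}
\end{thm}

\begin{rem}
The strict inequality concerns only $(q,r)=(2,\infty)$ and, for the two dimensional wave equation, the pairs $(q,\infty)$ with $2<q\le4$. The main content of the theorem is the sufficiency. Most of the necessary conditions are known, and references are given in Section \ref{sec-nec}.
\end{rem}

If we average over the sphere, no angular regularity is needed.

\begin{thm}\label{thm2}
Let $n\ge2$, $0<a\ne1$ and $2\le q,r\le\infty$. Then \eqref{S} holds if and only if $1/q\le(n-\frac12)\si$ and $(q,r)\neq(\infty,\infty)$.
\end{thm}

\begin{coro}[The radial endpoint]
Let $n\ge2$ and $0<a\ne1$. For radial $f$,
\[
\|e^{it\D^a}f\|_{L^2_tL_x^{\frac{4n-2}{2n-3}}}\les\|f\|_{\dot H^{\frac n{2n-1}-\frac a2}} .
\]
\end{coro}

\begin{rem}
Besides the pair $(2,r_*)$, Theorem \ref{thm2} adds to \cite{Guo} the critical line for $n=2$ and the orders $0<a<1$. As observed in \cite{Guo}, for such $a$ the first two derivatives of the relevant phase can vanish together.
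\end{rem}

The critical line in Theorem \ref{thm2} is the case $\al=b=0$ of the following weighted estimate.

\begin{thm}[Weighted Strichartz estimates]\label{thm3}
Let $n\ge2$, $0<a\neq1$ and $0<\si<1/q\le1/2$. Then
\begin{equation}\label{W}
\||x|^{-\al}e^{it\D^a}f\|_{L^q_tL^r_{|x|}L^2_\om}\les\|f\|_{\dot H^{s+\al,b}_\om}
\end{equation}
holds if and only if $\al_*\le\al<n/r$ and $b\ge\al_*-\al$.
\end{thm}

\begin{rem}
The weighted estimates of \cite{JWY} for general $a$ require $\al>\al_*+\si/2$. For $\al>\al_*$, Theorem \ref{thm3} gives the optimal gain of angular derivatives.
\end{rem}

The proofs have three parts.
\begin{itemize}
\item On a single annulus $|x|\simeq R$ we prove an estimate which is uniform in the degree of the spherical harmonic. We follow Guo's use of van der Corput's lemma \cite{Guo}, after a Whitney decomposition around the points where the phase degenerates.
\item On the critical line each annulus may contribute the same amount, and the difficulty is to sum. We bound the contribution of an annulus by $\ell^\gamma$ norms, $\gamma>2$, of wave packet coefficients of length $R^{1/2}$, taken over time intervals of length $R$. The gap between these two lengths makes the bounds square summable in $R$. This is the main new idea.
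\item For data of angular frequency $N$, we use the dispersive estimate in $|x|\le N^2$ and the spherically averaged estimates in $|x|\ge N^2$. Both give exactly $N^{b_*}$.
\end{itemize}

The sections are ordered as follows. Sections \ref{sec-gen} and \ref{sec-weight} derive the positive statements from Proposition \ref{key}, which concerns functions on the half line. That proposition is proved in Sections \ref{sec-one} and \ref{sec-sum}. Section \ref{sec-nec} contains the counterexamples, and the Appendix contains the bounds for Bessel functions.

\section{Generalized Strichartz Estimates}\label{sec-gen}

In this section we prove the sufficiency in Theorem \ref{thm1}. We write $u=e^{it\D^a}f$, and say that $f$ has unit frequency if $\hat f$ is supported in $1/2\le|\xi|\le2$. The symbol $\A_R$ denotes both the interval $[R,4R)$ and the annulus $R\le|x|<4R$.

\subsection{Reduction to the half line}
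Let $\J_\nu(z)=z^{1/2}J_\nu(z)$, where $J_\nu$ is the Bessel function, and let $\jn=1+\nu$ and $\Gamma=[2^{-a},2^a]$. For $h\in L^2(\R)$ with spectrum in $\Gamma$ and a function $F$ on $(0,\infty)$, set
\[
W[F]h(t,\rho)=\int e^{it\tau}F(\rho\tau^{1/a})\hat h(\tau)\,d\tau,\qquad W_\nu=W[\J_\nu].
\]
Let $\{Y_{k,l}\}$ be an orthonormal basis of spherical harmonics, where $k$ is the degree, and let $f$ have unit frequency. The formula for the Fourier transform of a spherical harmonic \cite[Ch.~IV, Theorem 3.10]{SW} and the substitution $\tau=|\xi|^a$ give
\[
u(t,\rho\om)=\rho^{-\frac{n-1}2}\sum_{k,l}W_\nu h_{k,l}(t,\rho)\,Y_{k,l}(\om),\qquad \nu=k+\frac{n-2}2 .
\]
Here $\|h_{k,l}\|_2$ is comparable to the $L^2$ norm of the $(k,l)$ component of $f$. Since $q,r\ge2$, Minkowski's inequality gives, for $\Omega\subset(0,\infty)$,
\begin{equation}\label{mink}
\||x|^{-\al}u\|^2_{L^q_tL^r_{|x|}(\Omega)L^2_\om}\le\sum_{k,l}\|\rho^{-\al-(n-1)\si}W_\nu h_{k,l}\|^2_{L^q_tL^r_\rho(\Omega)},
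\end{equation}
with equality if there is only one term. The norm $L^r_\rho$ is always taken with Lebesgue measure. Conservation of the $L^2$ norm reads
\begin{equation}\label{energy}
\|W_\nu h\|_{L^\infty_tL^2_\rho}\les\|h\|_2 .
\end{equation}

\begin{prop}\label{key}
Let $h$ have spectrum in $\Gamma$ and $\|h\|_2=1$. For some $c>0$, the following bounds hold uniformly in $\nu=k+(n-2)/2$. For every $a>0$,
\begin{align}
\|W_\nu h\|_{L^q_tL^r_\rho(\A_R)}&\les e^{-c\nu}R^{n/2-\si},&&0<R\le\max(1/4,\nu/16),\label{Ka}\\
\|W_\nu h\|_{L^q_tL^r_\rho(\A_R)}&\les R^{1/q},&&R\ge1.\label{Kb}
\end{align}
If $a\ne1$, then moreover
\begin{align}
\|W_\nu h\|_{L^q_tL^\infty_\rho(\A_R)}&\les R^{1/4}\log(2+R),&&R\ge1,\label{Kc}\\
\|\rho^{\si/2-1/q}W_\nu h\|_{L^q_tL^r_\rho(1,\infty)}&\les1,&&0<\si<1/q.\label{Kd}
\end{align}
\end{prop}

The bound \eqref{Kb} is essentially known \cite{JWY,GLNW}. The decisive one is \eqref{Kd}. We postpone the proofs to Sections \ref{sec-one} and \ref{sec-sum}.

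\subsection{An estimate on balls}
The next lemma uses localization in time, in the spirit of \cite{CL}.

\begin{lem}\label{ball}
Let $f$ have unit frequency, $q<\infty$ and $R\ge1$. Then
\[
\|u\|_{L^q_tL^r(|x|\le R)}\les R^{b_*/2}\log(2+R)\|f\|_2 .
\]
The logarithm can be omitted if $b_*>0$.
\end{lem}

\begin{proof}
Let $P$ be a smooth annular multiplier with $Pf=f$. Let $k(t)$ be the norm of $e^{it\D^a}PP^*$ from $L^{r'}(|x|\le R)$ to $L^r(|x|\le R)$. By the dispersive estimate, $k(t)\les(1+|t|)^{-2\mu\si}$. If $|t|\ge CR$ with $C$ large, the kernel is $O(|t|^{-M})$ on these balls for every $M$, by nonstationary phase. Hence $k(t)\les|t|^{-2}$ for such $t$. By the $TT^*$ argument and Young's inequality, the best constant in the lemma is $O(\|k\|_{L^{q/2}}^{1/2})$. This gives both statements.
\end{proof}

\subsection{The case $r<\infty$}
By \eqref{classical} we may assume $b_*>0$. Then $q<\infty$, and $\si>0$ by (i). We use the Littlewood--Paley inequalities on $\R^n$ and on $\Sp^{n-1}$ (see \cite{Str}), Minkowski's inequality and scaling. These reduce the estimate to
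\[
\|u\|_{L^q_tL^r_x}\les N^{b_*}\|f\|_2
\]
for $f$ of unit frequency containing only harmonics of degree less than $2N$, where $N\ge1$.

In $|x|\le N^2$ this is Lemma \ref{ball}. In $|x|\ge N^2$ we use Bernstein's inequality on the sphere \cite[Appendix]{JWY},
\begin{equation}\label{bern}
\|u(t,\rho\,\cdot)\|_{L^r_\om}\les N^{(n-1)\si}\|u(t,\rho\,\cdot)\|_{L^2_\om},\qquad 2\le r\le\infty .
\end{equation}
If $a=1$, then \eqref{mink} and \eqref{Kb} bound the norm over $|x|\ge N^2$ by $\|f\|_2$ times
\[
N^{(n-1)\si}\sum_{R\ge N^2\text{ dyadic}}R^{1/q-(n-1)\si}\les N^{2/q-(n-1)\si}=N^{b_*}.
\]
If $a\neq1$, then $1/q>n\si/2\ge\si$, so \eqref{Kd} applies. We have
\begin{equation}\label{weights}
\rho^{-(n-1)\si}=\rho^{\al_*}\rho^{\si/2-1/q}
\end{equation}
and $\al_*\le0$. So the norm is bounded by $\|f\|_2$ times $N^{(n-1)\si+2\al_*}=N^{2/q-n\si}=N^{b_*}$.

\subsection{The case $r=\infty$}
Here we sum the frequencies by an argument adapted from \cite[Section 3]{GLNY}.

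\begin{lem}\label{infty}
Let $q<\infty$ and let $X$ be $L^2_\om$ or $L^\infty_\om$. Let $V$ be either the class of all data, or the class of data of degree less than $2N$. Suppose that
\[
\|u\|_{L^q_tL^\infty_{|x|}(\A_R)X}\le M_R\|f\|_2
\]
for all dyadic $R\ge1$ and all $f\in V$ of unit frequency. Then, for all $f\in V$,
\[
\|u\|_{L^q_tL^\infty_{|x|}X}\les\Big(1+\sum_{R\ge1}M_R\Big)\|f\|_{\dot H^{n/2-a/q}} .
\]
\end{lem}

\begin{proof}
Let $f=\sum_{j\in\Z}f_j$ be a smooth Littlewood--Paley decomposition, let $u_j=e^{it\D^a}f_j$, and put
\[
v_j(t,x)=u_j(t,x)-u_j(t,0)\mathbf 1_{2^j|x|<1}.
\]
Set $M_R=R$ for $R<1$. Lemma \ref{ball}, applied to $u_0$ and $\nabla u_0$, shows that the norm of $v_0$ on $\A_R$ is $O(M_R\|f_0\|_2)$ for $R<1$ as well. By scaling,
\[
\|v_j\|_{L^q_tL^\infty_{|x|}(\A_R)X}\les M_{2^jR}\|f_j\|_{\dot H^{n/2-a/q}},\qquad R\in2^\Z .
\]
Since $q\ge2$, the norm of $\sum_jv_j$ on the whole space is at most the $\ell^2$ sum of its norms on the annuli. Young's inequality for sequences now gives the required bound for $\sum_jv_j$.

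It remains to treat $\sum_{2^j|x|<1}u_j(t,0)$. This is the convolution of $g(t)=u(t,0)$ with an $L^1$ normalized dilate of a fixed Schwartz function. It is therefore dominated by the Hardy--Littlewood maximal function of $g$. Finally
\[
\|g\|_{L^q}\les\|g\|_{\dot H^{1/2-1/q}(\R)}\les\|f\|_{\dot H^{n/2-a/q}},
\]
by Sobolev embedding, Plancherel's theorem and the Cauchy--Schwarz inequality on the sphere.
\end{proof}

In view of \eqref{classical}, only $1/q\ge\min(1/2,\mu/2)$ and $b>b_*$ remain. Apply Lemma \ref{infty} with $X=L^\infty_\om$ to data of degree less than $2N$. By Lemma \ref{ball}, \eqref{bern}, \eqref{mink}, and \eqref{Kb} or \eqref{Kc}, we may take
\[
M_R\les\min\big(R^{b_*/2},N^{(n-1)/2}R^{-\beta}\big)\log(2+R).
\]
Here $\beta=(2n-3)/4$ if $a\ne1$, and $\beta=(n-1)/2-1/q$ if $a=1$; in both cases $\beta>0$. If $b_*=0$, split the sum over $R$ at a large power of $N$. If $b_*>0$, then $a=1$ and $n=2$, and we split at $R=N^2$. In either case
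\[
\sum_{R\ge1} M_R\les N^{b_*}\log^2(2+N).
\]
Since $b>b_*$, we can sum over the dyadic angular frequencies $N$. This proves the sufficiency in Theorem \ref{thm1}.

\section{Weighted and $L^qL^rL^2_\om$ Strichartz Estimates}\label{sec-weight}

In this section we prove the sufficiency in Theorems \ref{thm3} and \ref{thm2}. Up to a constant factor, the $L^r_{|x|}L^2_\om$ norm of $v$ is the $L^r(\R^n;L^2(SO(n)))$ norm of $(x,O)\mapsto v(Ox)$. Radial multipliers commute with rotations. Hence Bernstein's inequality holds in $L^r_{|x|}L^2_\om$. Likewise, the weighted Littlewood--Paley inequality \cite{Kurtz}, for functions with values in a Hilbert space, gives
\begin{equation}\label{LP}
\||x|^{-\al}v\|_{L^r_{|x|}L^2_\om}^2\les\sum_{j\in\Z}\||x|^{-\al}v_j\|_{L^r_{|x|}L^2_\om}^2,\qquad 2\le r<\infty,\quad-\frac n{r'}<\al<\frac nr,
\end{equation}
where the $v_j$ are the Littlewood--Paley pieces of $v$.

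\subsection{Weighted estimates}
Assume the conditions of Theorem \ref{thm3}. Since $\al\ge\al_*>-n/2\ge-n/r'$, we can use \eqref{LP} and scaling to reduce to unit frequency. By \eqref{mink} it is then enough to show that
\[
\|\rho^{-\al-(n-1)\si}W_\nu h\|_{L^q_tL^r_\rho}\les\jn^{\al_*-\al}\|h\|_2 .
\]
On $\rho\ge\max(1,\nu/16)$ this follows from \eqref{weights} and \eqref{Kd}, because $\al\ge\al_*$. The rest of the half line is covered by the intervals $\A_R$ with $R\in4^\Z$ and $R\le\max(1/4,\nu/16)$. By \eqref{Ka}, they contribute at most $C\|h\|_2$ times
\[
e^{-c\nu}\sum_R R^{n/r-\al}\les e^{-c\nu}\jn^{n/r-\al}\les\jn^{\al_*-\al}.
\]

\subsection{Spherically averaged estimates}
Assume the conditions of Theorem \ref{thm2}, and first let $r<\infty$. Choose $r_1\le r$ so that $(q,r_1)$ lies on the critical line. For this pair, \eqref{S} is the conservation law if $q=\infty$, and is Theorem \ref{thm3} with $\al=b=0$ if $q<\infty$. Bernstein's inequality gives \eqref{S} for $(q,r)$ at unit frequency, and \eqref{LP} removes this restriction.

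If $r=\infty$, apply Lemma \ref{infty} with $X=L^2_\om$. By \eqref{mink} and \eqref{Kc} we may take $M_R\les R^{-(2n-3)/4}\log(2+R)$, which is summable.

\section{Estimates on One Annulus}\label{sec-one}

In this section we prove \eqref{Ka}--\eqref{Kc}, and the part of \eqref{Kd} which concerns one annulus. Since $W_\nu h$ has compact spectrum in $t$, its $L^q_tL^r_\rho$ norms are dominated by the corresponding $L^2_tL^r_\rho$ norms. Thus \eqref{Ka} and \eqref{Kc} need only be proved for $q=2$.

\subsection{Estimates without oscillation}
For $z>\nu$ define
\[
\delta(z)=\Big(1-\frac{\nu^2}{z^2}\Big)^{1/2},\qquad\theta(z)=\int_\nu^z\delta(y)\,dy,\qquad\chi_\nu(z)=\chi\Big(\frac{z-\nu}{\jn^{1/2}}\Big).
\]
Here $\chi$ is smooth, vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. The following lemma is proved in the Appendix.

\begin{lem}\label{bessel}
Uniformly in $\nu=k+(n-2)/2$, we have
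\begin{equation}\label{small}
|\J_\nu(z)|+z|\J_\nu'(z)|\les e^{-c\nu}z^{(n-1)/2},\qquad0<z\le\max(2,\nu/2).
\end{equation}
Moreover, with $c_\pm=(2\pi)^{-1/2}e^{\mp i\pi/4}$,
\begin{equation}\label{wkb}
\J_\nu=\sum_\pm c_\pm\chi_\nu\delta^{-1/2}e^{\pm i\theta}+E,
\end{equation}
where
\[
\|E\|_{L^2(1/2,\infty)}\les\jn^{3/8},\qquad\|E'\|_{L^2(1/2,\infty)}\les\jn^{1/8},
\]
and $|E(z)|+|E'(z)|\les1/z$ for $z\ge4\jn$.
\end{lem}

Let $Z_R=[R/2,8R]$. Plancherel's theorem in $t$ bounds $W[F]h$ and $\pa_\rho W[F]h$ in $L^2_tL^2_\rho(\A_R)$. On $\A_R$ we have $\|v\|_\infty^2\les\|v\|_2(\|v'\|_2+R^{-1}\|v\|_2)$. With H\"older's inequality this gives, for all $R>0$,
\begin{equation}\label{trivial}
\|W[F]h\|_{L^2_tL^r_\rho(\A_R)}\les\|F\|_{L^2(Z_R)}^{1-\si}\big(\|F'\|_{L^2(Z_R)}+R^{-1}\|F\|_{L^2(Z_R)}\big)^\si\|h\|_2 .
\end{equation}
Together with \eqref{small}, this proves \eqref{Ka}.

Since $\int_\nu^z\delta^{-1}\le z$, Lemma \ref{bessel} also gives $\|\J_\nu\|_{H^1(Z_R)}\les R^{1/2}$ for $R\ge1$. So \eqref{Kb} for $q=2$ follows from \eqref{trivial}. For $(q,r)=(\infty,\infty)$ it follows from the Cauchy--Schwarz inequality in $\tau$, and for $(\infty,2)$ it is \eqref{energy}. H\"older's inequality gives the other cases.

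\subsection{The oscillatory part}
From now until the end of Section \ref{sec-sum}, $a\neq1$. Let
\[
\Sigma=\{\nu\}\ \text{ if }a>1,\qquad\Sigma=\{\nu,z_*\},\quad z_*=\nu\Big(\frac{2-a}{1-a}\Big)^{1/2}\ \text{ if }a<1 .
\]
Let $R\ge1$ and $R^{-1/2}\les w\le1$. We call $A=\beta\delta^{-1/2}$ a \emph{$w$-piece} if $\beta$ is real, smooth and supported in an interval $Z\subset(\nu,\infty)$, on which $z\simeq R$, and
\[
|Z|\les wR,\qquad\dist(Z,\Sigma)\gtrsim wR,\qquad|\beta^{(j)}|\les_j(wR)^{-j}.
\]
For later use, we allow the spectrum of $h$ to lie in the larger interval $\Gamma'=[3^{-a},3^a]$.

\begin{lem}\label{piece}
If $A$ is a $w$-piece, $h$ has spectrum in $\Gamma'$ and $2\le r\le\infty$, then
\[
\|W[Ae^{\pm i\theta}]h\|_{L^2_tL^r_\rho}\les w^{1/(2r)}R^{(1-\si)/2}\|h\|_2 .
\]
\end{lem}

\begin{proof}
On $Z$ the function $\delta$ is comparable to a constant $\delta_0$, and $w\les\delta_0^2$. Put $L=wR/\delta_0$. Then $\|A\|_2^2\les L\les w^{1/2}R$, so the case $r=2$ follows from Plancherel's theorem in $t$. By H\"older's inequality it remains to treat $r=\infty$.

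Let $\zeta\in C_0^\infty(0,\infty)$ be real and equal to $1$ on $\Gamma'$, and write $z_i=\rho_i\tau^{1/a}$ for $i=1,2$. Set
\[
K(t,\rho_1,\rho_2)=\int e^{i\Phi}B\,d\tau,\quad\Phi=t\tau\pm(\theta(z_1)-\theta(z_2)),\quad B=A(z_1)A(z_2)\zeta(\tau)^2 .
\]
By the $TT^*$ argument it suffices to prove
\begin{equation}\label{kernel}
\int\sup_{\rho_1,\rho_2}|K(t,\rho_1,\rho_2)|\,dt\les R^{1/2}.
\end{equation}
The amplitude $B$ is supported in an interval $U$ of length $O(w)$ on which $\tau\simeq1$ and $z_1,z_2\in Z$. It satisfies $|\pa_\tau^jB|\les\delta_0^{-1}w^{-j}$.

Let $S(z)=(z^2-\nu^2)^{1/2}$, $S_i=S(z_i)$ and $P=S_1-S_2$. Differentiating in $\tau$, we find
\begin{equation}\label{phase}
\Phi'=t\pm\frac P{a\tau},\qquad\Phi''=\pm\frac P{a^2\tau^2}\Big(1-a-\frac{\nu^2}{S_1S_2}\Big).
\end{equation}
Since $P=\tau^{2/a}(\rho_1^2-\rho_2^2)/(S_1+S_2)$, on $U$ the function $P$ has a fixed sign and $|P|$ is comparable to a constant $P_0\ge0$. Since $dS/dz=1/\delta$, we also have $|\pa_\tau^jP|\les Lw^{-j}$ for $j\ge0$.

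We claim that
\begin{equation}\label{nondeg}
\Big|1-a-\frac{\nu^2}{S_1S_2}\Big|\gtrsim w\delta_0^{-3}\qquad\text{on }U.
\end{equation}
Indeed, $S_1S_2=S(z)^2$ for some $z\in Z$. If $a>1$, the left side is $\gtrsim1+\nu^2/S(z)^2\simeq\delta_0^{-2}$, which suffices. If $a<1$, it equals
\[
(1-a)\frac{|z^2-z_*^2|}{S(z)^2}\simeq\frac{|z-z_*|}{R\delta_0^2}.
\]
When $\delta_0\simeq1$ we use $|z-z_*|\gtrsim wR$. When $\delta_0$ is small, $|z-z_*|\simeq R$, and we use $w\les\delta_0$. This proves \eqref{nondeg}. In particular $\Phi'$ is monotone on $U$.

If $|t|\simeq P_0$, van der Corput's lemma for the second derivative gives
\[
|K|\les\delta_0^{-1}(|t|w\delta_0^{-3})^{-1/2}=(R/L)^{1/2}|t|^{-1/2}.
\]
Otherwise $|\Phi'|\gtrsim|t|$, and the lemma for the first derivative gives
\[
|K|\les\delta_0^{-1}\min(w,|t|^{-1})\le\delta_0^{-1}w^{1/2}|t|^{-1/2}\les(R/L)^{1/2}|t|^{-1/2}.
\]
So the region $|t|\le CL$ contributes $O(R^{1/2})$ to \eqref{kernel}. For $|t|\ge CL$ with $C$ large, two integrations by parts give $|K|\les\delta_0^{-1}w(w|t|)^{-2}$. The contribution of this region is $O((w^2R)^{-1})=O(1)$.
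\end{proof}

\begin{lem}\label{annulus}
Uniformly in $\nu$ and $R\ge1$,
\[
\|W_\nu h\|_{L^2_tL^r_\rho(\A_R)}\les R^{(1-\si)/2}\|h\|_2,\qquad2\le r<\infty .
\]
For $r=\infty$ the same holds with a factor $\log(2+R)$, which is \eqref{Kc}.
\end{lem}

\begin{proof}
By \eqref{Ka} and \eqref{Kb} we may assume that $R>\nu/16$ and that $R$ is large. By \eqref{trivial}, the term $E$ in \eqref{wkb} contributes $O(R^{3/8-\si/4})$. This is acceptable because $\si\le1/2$.

If $R\ge C_0\jn$ with $C_0$ large, then $\chi_\nu\delta^{-1/2}$ agrees on $Z_R$ with a $1$-piece, and Lemma \ref{piece} applies. Otherwise $R\simeq\nu$, and we take a smooth Whitney decomposition relative to $\Sigma$. On $Z_R$ it writes $\chi_\nu\delta^{-1/2}$ as a sum of $w$-pieces, $O(1)$ of them for each dyadic $w$ with $R^{-1/2}\les w\le1$. We sum their contributions by Lemma \ref{piece}.

When $a<1$ there is one more term, a bump adapted to $|z-z_*|\le R^{1/2}$. Its product with $e^{\pm i\theta}$ has $H^1$ norm $O(R^{1/4})$. By \eqref{trivial} it contributes $O(R^{1/4})$, which is again acceptable.
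\end{proof}

\section{Summation over the Annuli}\label{sec-sum}

In this section we prove \eqref{Kd}. We shall show that
\begin{equation}\label{square}
\sum_{R=1,4,16,\dots}R^{\si-1}\|W_\nu h\|^2_{L^2_tL^r_\rho(\A_R)}\les\|h\|_2^2,\qquad2<r<\infty .
\end{equation}
Since $r\ge2$, this implies \eqref{Kd} for $q=2$. For $q>2$, put $\vartheta=2/q$ and $\si_0=\si/\vartheta\in(0,1/2)$. Then
\[
\rho^{\si/2-1/q}|W_\nu h|=|\rho^{(\si_0-1)/2}W_\nu h|^\vartheta|W_\nu h|^{1-\vartheta},
\]
so \eqref{Kd} follows from the case $q=2$, \eqref{energy} and H\"older's inequality.

The terms of \eqref{square} with $R\le\nu/16$ are summable by \eqref{Ka}. There are $O(1)$ terms with $\nu/16<R<C_0\jn$, and Lemma \ref{annulus} applies to each. For $R\ge C_0\jn$ we have $\|E\|_{H^1(Z_R)}\les R^{-1/2}$, so the contribution of $E$ is summable by \eqref{trivial}.

It remains to consider, for $R\ge C_0\jn$ and a fixed sign,
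\[
T_Rh(t,\rho)=\int e^{it\tau+i\phi(\rho,\tau)}\psi(\rho,\tau)\hat h(\tau)\,d\tau,\qquad\phi=\pm\theta(\rho\tau^{1/a}),\quad\psi=A(\rho\tau^{1/a}).
\]
Here $A$ is a $1$-piece supported in $[R/4,16R]$ and equal to $\delta^{-1/2}$ on $Z_R$. For $\tau\in\Gamma'$, the function $\psi(\cdot,\tau)$ is supported in $[R/12,48R]$. We have $\pa_\rho\phi=\pm(\tau^{2/a}-\nu^2/\rho^2)^{1/2}$ and $a\ne1$. So if $C_0$ is large, then on $[R/12,48R]\times\Gamma'$
\begin{equation}\label{symbol}
|\pa_\rho^i\pa_\tau^j\psi|\les R^{-i},\qquad|\pa_\rho^i\pa_\tau^j\phi|\les R^{1-i}\ \ (i+j\ge1),\qquad|\pa_\rho\pa_\tau^2\phi|\simeq1 .
\end{equation}
All constants below are independent of $\nu$ and $R$.

\subsection{Wave packets}
Let $\ell=R^{1/2}$, which is a power of $2$. Fix $\eta\in C_0^\infty(-1,1)$ with $\eta\ge0$ and $\sum_{p\in\Z}\eta(\cdot-p)^2=1$. For $p,j\in\Z$ define
\[
\hat\varphi_{p,j}(\tau)=\ell^{1/2}\eta(\ell\tau-p)e^{-ij\ell\tau},\qquad\text{that is,}\quad\varphi_{p,j}(t)=\ell^{-1/2}e^{ip(t/\ell-j)}\check\eta(t/\ell-j).
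\]
Expanding each $\eta(\ell\tau-p)\hat h(\tau)$ in a Fourier series, we get
\[
h=\sum_{p,j}c_{p,j}\varphi_{p,j},\qquad c_{p,j}=\int h\,\overline{\varphi_{p,j}}\,dt .
\]
Only those $p$ with $\dist(p/\ell,\Gamma)<1/\ell$ occur, and we consider no others. There are $O(\ell)$ of them, and the corresponding $\varphi_{p,j}$ have spectrum in $\Gamma'$. For every sequence $(e_{p,j})$ we have $\|\sum e_{p,j}\varphi_{p,j}\|_2\les\|e\|_{\ell^2}$.

Substitute $\tau=(p+v)/\ell$ in $T_R\varphi_{p,j}$. By \eqref{symbol}, the nonlinear part of the phase has bounded derivatives in $v$. Integration by parts then gives
\begin{equation}\label{tube}
|T_R\varphi_{p,j}(t,\rho)|\les_M\ell^{-1/2}\Big(1+\frac{|t-j\ell+\pa_\tau\phi(\rho,p/\ell)|}\ell\Big)^{-M}\mathbf 1_{\rho\simeq R}.
\end{equation}

Let $\mathcal D_R$ be the family of dyadic intervals of length $R$. For $I\in\mathcal D_R$, let $c^I$ be the part of the sequence $(c_{p,j})$ with $j\ell\in I$. The estimate \eqref{square} follows at once from the next two propositions.

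\begin{prop}\label{refined}
For each $2<r<\infty$ there is $\gamma\in(2,\infty)$ such that
\[
R^{\si-1}\|T_Rh\|_{L^2_tL^r_\rho}^2\les\sum_{I\in\mathcal D_R}\|c^I\|_{\ell^\gamma}^2 .
\]
\end{prop}

\begin{prop}\label{carleson}
For each $2<\gamma<\infty$,
\[
\sum_{R=1,4,16,\dots}\ \sum_{I\in\mathcal D_R}\|c^I\|_{\ell^\gamma}^2\les\|h\|_2^2 .
\]
\end{prop}

For $\gamma=2$ the inner sum is comparable to $\|h\|_2^2$ for every $R$, so the gain $\gamma>2$ is essential.

\subsection{Proof of Proposition \ref{refined}}
We use the classical bilinear approach to $L^4$ bounds for oscillatory integrals \cite{Ho}. It is used here in the manner of the refined Strichartz inequalities, as in \cite{MVV}.

\begin{lem}\label{bilinear}
Let $H\in L^2(\Gamma'\times\Gamma')$ be supported in $|\tau_1-\tau_2|\ge\kappa>0$. Then
\[
\Big\|\iint e^{it(\tau_1-\tau_2)+i\phi(\rho,\tau_1)-i\phi(\rho,\tau_2)}\psi(\rho,\tau_1)\psi(\rho,\tau_2)H\,d\tau_1d\tau_2\Big\|_{L^2_{t,\rho}}^2\les\kappa^{-1}\|H\|_2^2 .
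\]
\end{lem}

\begin{proof}
Put $\tau_2=\tau$ and $\tau_1=\tau+y$. By Plancherel's theorem in $t$, it suffices to show that, for fixed $y$, the operator $Q:L^2_\tau\to L^2_\rho$ with kernel
\[
e^{i\phi(\rho,\tau+y)-i\phi(\rho,\tau)}\psi(\rho,\tau+y)\psi(\rho,\tau),\qquad \tau,\tau+y\in\Gamma',
\]
has norm $O(|y|^{-1/2})$. The kernel of $Q^*Q$ is an integral in $\rho$ with phase
\[
\Psi(\rho)=\int_{\tau'}^\tau\int_0^y\pa_\tau^2\phi(\rho,v+v')\,dv'\,dv .
\]
By \eqref{symbol}, $|\Psi'|\simeq|y||\tau-\tau'|$ and $|\Psi^{(i)}|\les R^{1-i}|y||\tau-\tau'|$. After two integrations by parts, the kernel is $O(R(1+R|y||\tau-\tau'|)^{-2})$. Schur's test completes the proof.
\end{proof}

Let $e=(e_{p,j})$ have at most $m\ge1$ nonzero entries, all of modulus at most $1$. Put
\[
v_p=\sum_je_{p,j}T_R\varphi_{p,j},\qquad v=\sum_pv_p .
\]
We first prove
\begin{equation}\label{L4}
\|v\|_{L^4_{t,\rho}}^4\les\ell\,m^{11/6}.
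\end{equation}
For fixed $p$, the bounds \eqref{tube} are translates of one another in $t$ by multiples of $\ell$. Hence
\[
\sum_p\|v_p\|_4^4\les\ell^{-2}\cdot\ell R\sum_{p,j}|e_{p,j}|^4\le\ell m .
\]
Let $K\ge4$. If $|p-p'|>K$, the spectra of $\varphi_{p,j}$ and $\varphi_{p',j'}$ are at distance at least $K/(2\ell)$. These spectra have bounded overlap as $p$ varies. So Lemma \ref{bilinear} gives
\[
\Big\|\sum_{|p-p'|>K}v_p\overline{v_{p'}}\Big\|_2^2\les\frac{\ell m^2}K,\qquad
\sum_{|p-p'|>K^3}\|v_p\overline{v_{p'}}\|_2^2\les\frac{\ell m^2}{K^3}.
\]
By the second bound and the Cauchy--Schwarz inequality for the remaining pairs,
\[
\Big\|\sum_p|v_p|^2\Big\|_2^2=\sum_{p,p'}\|v_p\overline{v_{p'}}\|_2^2\les\ell\,(K^3m+K^{-3}m^2).
\]
Since
\[
|v|^2\le(2K+1)\sum_p|v_p|^2+\Big|\sum_{|p-p'|>K}v_p\overline{v_{p'}}\Big|,
\]
we obtain $\|v\|_4^4\les\ell(K^5m+K^{-1}m^2)$. The choice $K=4m^{1/6}$ gives \eqref{L4}.

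Let $I\in\mathcal D_R$. By \eqref{L4} and H\"older's inequality in $t$,
\[
\|v\|_{L^2_t(I)L^4_\rho}\les R^{3/8}m^{1/2-1/24}.
\]
Note that $3/8=(1-\si)/2$ when $r=4$. For $r=2$ and $r=\infty$, Lemma \ref{piece} gives the bound $R^{(1-\si)/2}m^{1/2}$. By H\"older's inequality, for each $2<r<\infty$ there is $\epsilon\in(0,1/24]$ such that
\[
\|v\|_{L^2_t(I)L^r_\rho}\les R^{(1-\si)/2}m^{1/2-\epsilon}.
\]

Choose $\gamma>2$ with $1/\gamma>1/2-\epsilon$. Arrange the entries of an arbitrary sequence $e$ by decreasing modulus. The $2^i$ entries with rank in $[2^i,2^{i+1})$ have modulus at most $2^{-i/\gamma}\|e\|_{\ell^\gamma}$. Summing the last estimate over $i\ge0$, we get
\begin{equation}\label{lgamma}
\Big\|\sum e_{p,j}T_R\varphi_{p,j}\Big\|_{L^2_t(I)L^r_\rho}\les R^{(1-\si)/2}\|e\|_{\ell^\gamma}.
\end{equation}

We apply \eqref{lgamma} to $e=c^{I'}$ when $\dist(I,I')\le CR$. When $\dist(I,I')>CR$ with $C$ large, we use instead \eqref{tube} with $M=4$, recalling that $|\pa_\tau\phi|\les R$ and that $c^{I'}$ has $O(R)$ entries. Altogether
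\[
\|T_Rh\|_{L^2_t(I)L^r_\rho}\les R^{(1-\si)/2}\sum_{I'\in\mathcal D_R}\Big(1+\frac{\dist(I,I')}R\Big)^{-4}\|c^{I'}\|_{\ell^\gamma}.
\]
Squaring and summing in $I$, we obtain Proposition \ref{refined} from Young's inequality.

\subsection{Proof of Proposition \ref{carleson}}
The argument is a variant of the usual proof of the dyadic Carleson embedding theorem. Let $\mathcal M$ be the Hardy--Littlewood maximal operator and $G=(\mathcal M|h|^{\gamma'})^{2/\gamma'}$. Since $\gamma'<2$, we have $\|G\|_1\les\|h\|_2^2$.

Fix $j$ and let $J=[j\ell,(j+1)\ell)\in\mathcal D_\ell$. We have
\[
c_{p,j}=\ell^{1/2}\int h(\ell(j+y))\overline{\check\eta(y)}e^{-ipy}\,dy .
\]
Divide the line into intervals of length $2\pi$, apply the Hausdorff--Young inequality on each, and use the rapid decay of $\check\eta$. This gives
\[
\Big(\sum_p|c_{p,j}|^\gamma\Big)^{2/\gamma}\les\ell\inf_JG .
\]
Put $O_y=\{G>y\}$, so that $\inf_JG\le\int_0^\infty\mathbf 1_{J\subset O_y}\,dy$. By Minkowski's inequality in $\ell^{\gamma/2}$,
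\[
\|c^I\|_{\ell^\gamma}^2\les\ell\int_0^\infty\big(\#\{J\in\mathcal D_\ell:J\subset I\cap O_y\}\big)^{2/\gamma}dy .
\]
Since $\int_0^\infty|O_y|\,dy=\|G\|_1$, it suffices to prove, for every set $O$ of finite measure,
\begin{equation}\label{packing}
\sum_{\ell=1,2,4,\dots}\ \sum_{I\in\mathcal D_{\ell^2}}\ell\,\big(\#\{J\in\mathcal D_\ell:J\subset I\cap O\}\big)^{2/\gamma}\les|O| .
\end{equation}

Every dyadic interval in $O$ lies in a maximal one, the maximal ones are disjoint, and $x\mapsto x^{2/\gamma}$ is subadditive. So we may assume that $O$ is a dyadic interval. The sum over $I$ is then
\[
\begin{cases}
|O|\,\ell^{-(1-2/\gamma)}&\text{if }\ell^2\le|O|,\\
|O|\,(\ell/|O|)^{1-2/\gamma}&\text{if }\ell\le|O|<\ell^2,\\
0&\text{if }|O|<\ell .
\end{cases}
\]
Since $\gamma>2$, both series in $\ell$ are geometric, and \eqref{packing} follows. This completes the proof of Proposition \ref{key}.

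\section{Necessary Conditions}\label{sec-nec}

In this section we prove the necessity in Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}.

\subsection{The range of the exponents}
The examples are those of \cite{St,GW,CL}, except that we allow an arbitrary degree. Let $a\ne1$, $R\ge C_1\jn$ and $\ell=R^{1/2}$. Take $\hat h(\tau)=\ell^{1/2}\eta(\ell(\tau-1)/\epsilon)$, with $\epsilon$ small and then $C_1$ large. With $S$ as in Section \ref{sec-one}, consider the set
\[
\rho\in\A_R,\qquad|t+S(\rho)/a|\le\ell .
\]
For these $(t,\rho)$, the phase $t\tau+\theta(\rho\tau^{1/a})$ varies by $O(\epsilon)$ on the support of $\hat h$. So the term with the sign $+$ in \eqref{wkb} contributes an amount of modulus $\simeq\epsilon\ell^{-1/2}$ to $W_\nu h$. The other two terms contribute $O(\ell^{-3/2})$, by one integration by parts and the bound for $E$. Hence
\[
\|W_\nu h\|_{L^q_tL^r_\rho(\A_R)}\gtrsim R^{1/q-\si/2}\|h\|_2 .
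\]
For the corresponding $f$, which consists of one harmonic, the left side of \eqref{W} is $\gtrsim R^{\al_*-\al}\|f\|_2$.

Taking $k=0$ and $R\to\infty$ gives $\al\ge\al_*$. With $\al=0$, this is the condition $1/q\le(n-\frac12)\si$ in Theorems \ref{thm1} and \ref{thm2}. Taking $R=C_1\jn$ and $k\to\infty$ gives $b\ge\al_*-\al$ in Theorem \ref{thm3}. The condition $\al<n/r$ is needed whenever $u(t,0)\not\equiv0$.

For $a=1$ and fixed radial $f\neq0$ of unit frequency, \eqref{wkb} gives $\|u(t)\|_{L^r}\gtrsim t^{-(n-1)\si}$ for large $t$. So $q=\infty$ or $1/q<(n-1)\si$. Finally, $(q,r)=(\infty,\infty)$ is impossible, because $\dot H^{n/2}$ contains unbounded radial functions.

\subsection{The angular regularity}
Suppose that $b<0$, and replace $f$ by $f(\cdot-y)$ with $|y|\to\infty$. The left side of \eqref{G} does not change. By stationary phase on the sphere, the component of any fixed degree tends to $0$, so the right side tends to $0$. Thus $b\ge0$.

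Next we use the Knapp examples, as in \cite{St,Sch}. Write $\xi=(\xi_1,\xi')$, and let $\hat f\ge0$ be a bump adapted to the box
\[
\begin{cases}
|\xi_1-1|\le1/N,\ |\xi'|\le1/N&\text{if }a\ne1,\\
1\le\xi_1\le3/2,\ |\xi'|\le1/N&\text{if }a=1.
\end{cases}
\]
Each rotation vector field costs a factor $N$, so $\|f\|_{\dot H^{s,b}_\om}\les N^b\|f\|_2$. For $|t|\le cN^2$ we have $|u|\gtrsim\int\hat f$ on a moving box of volume $\simeq N^{2\mu}$. Hence $\|u\|_{L^q_tL^r_x}\gtrsim N^{2/q-2\mu\si}\|f\|_2$, and so $b\ge b_*$.

\subsection{The exceptional pairs}
Let $a=1$, $n=2$, $r=\infty$, $2<q\le4$ and $b=b_*=2/q-1/2$. For $q=4$ the failure of \eqref{G} is due to Fang and Wang \cite{FW0}. In general, let $\hat f_j\ge0$ be a bump of integral $1$ adapted to
\[
4^j\le\xi_1\le\tfrac32\,4^j,\qquad|\xi_2|\le2^j .
\]
Then $\|f_j\|_{\dot H^{s,b}_\om}\les4^{j(1-1/q)}2^{jb}2^{-3j/2}=1$, and the $f_j$ have disjoint radial spectra. Since $|\xi|-\xi_1=O(1)$ on these boxes, $\operatorname{Re}e^{it\D}f_j(-t,0)\gtrsim1$ for $|t|\le c$. For $f=f_1+\dots+f_m$, the estimate \eqref{G} would give $m\les m^{1/2}$, which is false.

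It remains to exclude $(q,r,b)=(2,\infty,0)$. This is known: see Montgomery-Smith \cite{MS} and Guo, Li, Nakanishi and Yan \cite{GLNY} for $a\le2$, and Chen, Gong and Zhang \cite{CGZ} for $a>2$. We include a short version of the probabilistic argument of \cite{MS,GLNY} which covers every $a$.

Let $\kappa=\min(a,2)$, and let $X(t)$ be a process in $\R^n$ with measurable paths and
\[
\mathbb E\,e^{i\xi\cdot(X(t)-X(t'))}=\exp\big(-(|t-t'|^{1/a}|\xi|)^\kappa\big).
\]
This is the isotropic $a$-stable process if $a\le2$, and fractional Brownian motion of Hurst index $1/a$ if $a>2$. If \eqref{G} held, we could apply it to $\int_0^Tu(t,X(t))\,dt$ and obtain by duality
\[
\int|\xi|^{a-n}\,\frac1T\,\mathbb E\Big|\int_0^Te^{it|\xi|^a+iX(t)\cdot\xi}dt\Big|^2d\xi\les1 .
\]
As $T\to\infty$, the integrand tends to $c|\xi|^{-n}$, where $c=\int_\R e^{it}e^{-|t|^{\kappa/a}}dt$. This is a value of a symmetric stable density, up to a positive factor, so $c>0$. Fatou's lemma gives a contradiction.

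\section{Appendix}

Here we prove Lemma \ref{bessel}. We use the following facts from \cite{Wa}:
\[
|J_\nu(z)|\le\frac{(z/2)^\nu}{\Gamma(\nu+1)},\qquad zJ_\nu'=\nu J_\nu-zJ_{\nu+1},
\]
\begin{equation}\label{lommel}
\int_0^z\J_\nu(y)^2dy=\frac{z^2}2\Big(J_\nu'(z)^2+\Big(1-\frac{\nu^2}{z^2}\Big)J_\nu(z)^2\Big).
\end{equation}
The first two give \eqref{small}, since $\Gamma(\nu+1)\ge(\nu/e)^\nu$, $e/4<1$ and $\nu\ge(n-2)/2$.

Bessel's equation reads $\J_\nu''=-(\delta^2+\frac1{4z^2})\J_\nu$. By the Liouville--Green theorem \cite[Ch.~6, Theorem 2.2]{Olver}, on $(\nu,\infty)$ it has solutions $\delta^{-1/2}e^{\pm i\theta}(1+\epsilon_\pm)$ with
\[
|\epsilon_\pm|,\ \delta^{-1}|\epsilon_\pm'|\le e^{V}-1,\qquad V(z)=\int_z^\infty\Big|\delta^{-1/2}(\delta^{-1/2})''+\frac1{4y^2\delta}\Big|\,dy .
\]
The integrand is $O(y^{-2}\delta^{-5})$. Since $\delta(y)^2\simeq(y-\nu)/y$, we have
\begin{equation}\label{tail}
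\int_z^\infty y^{-2}\delta(y)^{-m}dy\les z^{-1}\delta(z)^{2-m},\qquad m>2 .
\end{equation}
Let $z_0=\nu+2\jn^{1/2}$, so that $z_0\simeq\jn$ and $\delta(z_0)\simeq\jn^{-1/4}$. For $z\ge z_0$ we get $V\les(z\delta^3)^{-1}\les1$, and also $|\delta'|\les(z\delta)^{-1}\les\delta^2$.

As $z\to\infty$, we have $\theta(z)=z-\nu\pi/2+o(1)$ and $\J_\nu(z)=(2/\pi)^{1/2}\cos(z-\nu\pi/2-\pi/4)+o(1)$. This identifies the coefficients of $\J_\nu$ with respect to the two solutions as $c_\pm$. Therefore
\[
|E|\les z^{-1}\delta^{-7/2},\qquad|E'|\les z^{-1}\delta^{-5/2}\qquad(z\ge z_0).
\]
These give the pointwise bound for $z\ge4\jn$. By \eqref{tail} they also give the two $L^2$ bounds on $(z_0,\infty)$.

It remains to consider $(1/2,z_0)$, and we may assume $\nu\ge1$. There the main terms of \eqref{wkb} are supported in an interval of length $O(\nu^{1/2})$. They are $O(\nu^{1/8})$ and their derivatives are $O(\nu^{-1/8})$, so they satisfy the bounds required of $E$. We also know that $|\J_\nu(z_0)|\les\nu^{1/8}$ and $|\J_\nu'(z_0)|\les\nu^{-1/8}$. Hence \eqref{lommel} gives $\int_0^{z_0}\J_\nu^2\les\nu^{3/4}$. Finally, multiply Bessel's equation by $\J_\nu$ and integrate by parts to get
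\[
\int_0^{z_0}(\J_\nu')^2=\J_\nu(z_0)\J_\nu'(z_0)+\int_0^{z_0}\Big(1-\frac{\nu^2-1/4}{z^2}\Big)\J_\nu^2\,dz\les1+\nu^{-1/2}\nu^{3/4}\les\nu^{1/4}.
\]
Here we used that the factor in parentheses is increasing, and is $O(\nu^{-1/2})$ at $z_0$. This proves the lemma.

\end{document}
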